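\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\wsat}{\mathrm{wsat}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{\textbf{The threshold for asymptotic stability of\\ weak saturation numbers in random graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The weak saturation number $\wsat(G,F)$ is the least number of edges of $G$ from which all other edges of $G$ can be added one at a time, each completing a new copy of $F$. We determine, up to logarithmic factors, how dense the random graph $\G(n,p)$ must be in order that $\wsat(\G(n,p),K_s)=\wsat(K_n,K_s)(1+o(1))$ with high probability. For every $s\ge6$, the threshold is $n^{-(s-2)/(s^2-3s+3)}$. Below it, and down to $p=n^{-1/(s-1)+o(1)}$, we show that $\wsat(\G(n,p),K_s)$ equals $n^{3-s}p^{-(s^2-3s+3)}$ up to logarithmic factors. We also prove that $\wsat(\G(n,p),F)=\wsat(K_n,F)(1+o(1))$ with high probability for every graph $F$ and every $p=n^{-o(1)}$.
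\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. Let $G$ and $F$ be graphs. An $F$-free spanning subgraph $H$ of $G$ is {\sl weakly $(G,F)$-saturated} if the missing edges of $G$ can be added to $H$ one after another so that each lies in a copy of $F$ at the moment it is added. The {\sl weak saturation number} $\wsat(G,F)$ is the least number of edges of such an $H$, and $\wsat(n,F)$ stands for $\wsat(K_n,F)$. The requirement that $H$ be $F$-free does not affect the minimum, and we ignore it.

The concept goes back to Bollob\'as \cite{Bol}. A theorem of Lov\'asz \cite{Lov} gives
$$\wsat(n,K_s)=(s-2)n-\binom{s-1}{2}$$
for $n\ge s\ge2$. Alon \cite{Alon} showed that every $F$ has a constant $c_F$ with $\wsat(n,F)=(c_F+o(1))n$.

Kor\'andi and Sudakov \cite{KS} took the binomial random graph $\G(n,p)$ as the host. They proved that $\wsat(\G(n,p),K_s)=\wsat(n,K_s)$ with high probability when $p$ is constant, and asked what happens for smaller $p$. The equality was extended to other graphs $F$ in \cite{KZ,KMMT}. For triangles, Cohen Antonir, Peled, Shapira, Tyomkyn, and Zhukovskii \cite{CPSTZ} located its threshold at $n^{-1/3-o(1)}$ by topological methods.

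Our subject is {\sl asymptotic stability}, which means that $\wsat(\G(n,p),F)=\wsat(n,F)(1+o(1))$ with high probability. Kalinichenko, Miralaei, Mohammadian, and Tayfeh-Rezaie \cite{KMMT} established it for every $F$ and every constant $p$. For cliques and $p=o(1)$, the following hold with high probability.
\begin{itemize}
\item If $p\ll n^{-2/(s+1)}$, then $\wsat(\G(n,p),K_s)=e(\G(n,p))(1+o(1))$, by \cite[Theorem 4.2]{KMMT}.
\item We have $\wsat(\G(n,p),K_s)\le(s-2)n+p^{-(2s-3)}\log^{O(1)}n$, by a result of Bidgoli, Mohammadian, Tayfeh-Rezaie, and Zhukovskii \cite{BMTZ}.
\end{itemize}
So asymptotic stability of $K_s$ begins somewhere between $n^{-2/(s+1)}$ and $n^{-1/(2s-3)+o(1)}$. For large $s$ these exponents differ by a factor of almost four. We are not aware of any published superlinear lower bound in the interior of this range for $s\ge4$.

We find the exponent for every $s\ge6$. Put
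$$\theta_s=s-1+\frac1{s-2}=\frac{s^2-3s+3}{s-2}.$$
In the next three theorems, $C$ is a sufficiently large constant depending only on $s$.

\begin{theorem}\label{th:threshold}
For every $s\ge6$, the following hold with high probability.
\begin{enumerate}
\item If $p\ge n^{-1/\theta_s}\log^Cn$, then $\wsat(\G(n,p),K_s)=\wsat(n,K_s)(1+o(1))$.
\item If $n^{-1}\ll p\le n^{-1/\theta_s}\log^{-C}n$, then $\wsat(\G(n,p),K_s)\gg\wsat(n,K_s)$.
\end{enumerate}
\end{theorem}

The condition $p\gg n^{-1}$ is needed only because sparser random graphs have $O(n)$ edges. We also determine how fast the weak saturation number grows below the threshold.

\begin{theorem}\label{th:order}
Let $s\ge6$ and $n^{-1/(s-1)}\log^Cn\le p\le n^{-1/\theta_s}$. Then, with high probability,
$$\frac{\log^{-C}n}{n^{s-3}p^{s^2-3s+3}}\le\wsat\big(\G(n,p),K_s\big)\le\frac{\log^{C}n}{n^{s-3}p^{s^2-3s+3}}.$$
\end{theorem}

The construction behind the upper bounds applies to arbitrary graphs.

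\begin{theorem}\label{th:general}
Let $F$ be a graph with minimum degree $\delta(F)\ge1$ and let $s=\max\{6,|V(F)|\}$. The following hold with high probability.
\begin{enumerate}
\item If $p\ge n^{-1/\theta_s}\log^Cn$, then $\wsat(n,F)\le\wsat(\G(n,p),F)\le(\delta(F)-1)n+o(n)$.
\item If $p=n^{-o(1)}$, then $\wsat(\G(n,p),F)=\wsat(n,F)(1+o(1))$.
\end{enumerate}
\end{theorem}

Part (i) gives asymptotic stability whenever $c_F=\delta(F)-1>0$. Part (ii) extends \cite[Theorem 1.3]{KMMT} beyond constant $p$.

Here is where the exponent comes from. Write $D=1/p$ and $n=D^{s-\alpha}$ with $0<\alpha<1$. The common neighborhood of a clique on $s-k$ vertices has about $D^{k-\alpha}$ vertices, and inside it one only needs to complete copies of $K_k$. Once all edges among some $D^{k-1}$ of these vertices have been added, each further vertex can be joined at bounded cost. For $k=3$, such a set costs $D^3$ edges. For $k>3$, it can be assembled from $D^\alpha$ neighborhoods of the preceding kind. This suggests a total of $D^{3+(s-3)\alpha}$ edges, which equals $n$ exactly when $n=D^{\theta_s}$.

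In Section \ref{S.2}, we show that for $s\ge6$ the pieces can be glued together within this budget. In Section \ref{S.3}, we show that no choice of the initial graph does substantially better. The lower bound is valid for all $s\ge4$, but a gap remains for $s=4,5$. These two cases are treated in Section \ref{S.4}.

We close the introduction with notation. Throughout, $G\sim\G(n,p)$ has vertex set $V$, and
$$D=1/p,\qquad \ell=\lceil\log^2n\rceil.$$
For a set $Q$ of vertices, $N(Q)$ is the set of vertices adjacent to all of $Q$. In particular, $N(\varnothing)$ is the whole vertex set. A {\sl $j$-clique} is a set of $j$ pairwise adjacent vertices. An edge is {\sl active} if it belongs to the initial graph or has already been added, and to {\sl buy} an edge is to put it in the initial graph. We write $a\lesssim b$ if $a\le b\log^{O(1)}n$. Implicit constants depend only on $s$. An event holds {\sl with very high probability} if it fails with probability $n^{-\omega(1)}$. Polynomially many such events may be assumed simultaneously. For the Chernoff and Janson inequalities, see \cite[Chapter 2]{JLR}.

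\section{Asymptotic stability}\label{S.2}

In this section, we prove the upper bounds. Vertices are joined one at a time to a set that spans only active edges, and the edges at a new vertex are activated by an infection in its neighborhood.

Given a set $S$ of vertices of a graph, the {\sl $j$-rule} adds to $S$ any vertex adjacent to all vertices of a $j$-clique contained in $S$. Call $S$ {\sl $j$-contagious} if repeated use of the $j$-rule produces the whole vertex set. Each use of the rule completes a copy of $K_s$ in the following situation.

\begin{observation}\label{obs}
Let $R$ be an $(s-j-2)$-clique of $G$, let $v\in N(R)$, and let $T\subseteq N(R\cup\{v\})$. Suppose that all edges of $G[R\cup T]$ are active, as are the edges from $v$ to $R$ and to a $j$-contagious set of $G[T]$. Then all edges from $v$ to $T$ can be activated by completing copies of $K_s$.
\end{observation}

We need three estimates for contagious sets. The first passes from clique to clique, as in \cite{BMTZ}. The second resembles the growth of bootstrap percolation in random graphs \cite{JLTV}.

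\begin{lemma}\label{lem:linear}
Let $j\ge1$ be fixed and let $\ell D^j\le M\le n$. With very high probability, $\G(M,p)$ has a $j$-clique and all its $j$-cliques are $j$-contagious.
\end{lemma}

\begin{proof}
Let $Q$ be a set of at most $j-1$ vertices. With very high probability, $N(Q)$ has at least $\ell D/2$ vertices and induces a connected graph, since the edges inside $N(Q)$ are independent of those defining it. Assume this for all $Q$. In particular, every clique with at most $j$ vertices lies in a $j$-clique.

Let $S$ be closed under the $j$-rule. We show by downward induction on $|Q|$ that $N(Q)\subseteq S$ whenever $Q$ is a proper subset of a $j$-clique in $S$. Call $u\in N(Q)$ good if $Q\cup\{u\}$ lies in a $j$-clique in $S$. Some vertex is good. If $u$ is good, then $N(Q\cup\{u\})\subseteq S$, by the rule if $|Q|=j-1$ and by induction otherwise. It follows that all neighbors of $u$ in $N(Q)$ are good. By connectivity, every vertex of $N(Q)$ is good. The case $Q=\varnothing$ gives the lemma.
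\end{proof}

\begin{lemma}\label{lem:growth}
Let $j\ge2$ be fixed, let $y\ge0$, and let $D^{j-y}/\ell\le M\le n$. Put $\sigma=\ell^6D^{j/2+y/(j-1)}$. Any prescribed set of at least $\min\{M,\sigma\}$ vertices is $j$-contagious in $\G(M,p)$ with very high probability.
\end{lemma}

\begin{proof}
Let $S$ and $T\neq\varnothing$ be disjoint sets such that
\begin{equation}\label{eq:janson}
|S|\ge\ell D^{j/2}\qquad\text{and}\qquad|T||S|^jp^{\binom{j+1}2}\ge\ell.
\end{equation}
Then $|S|^ip^{\binom i2}\ge\ell$ and $|T||S|^ip^{\binom{i+1}2}\ge\ell$ for $1\le i\le j$. Indeed, the second expression is log-concave in $i$ and is at least $\ell$ for $i=1$ and $i=j$. By Janson's inequality, with very high probability some vertex of $T$ is adjacent to all vertices of a $j$-clique in $S$.

We may assume that $M\ge\sigma$. Let $S_0$ be the prescribed set and put $\sigma_*=\ell D^{(j+1)/2}$. We have
\begin{equation}\label{eq:super}
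M\sigma^{j-1}p^{\binom{j+1}2}\ge\ell^{6j-7}.
\end{equation}
Together with $M\ge\sigma$, this gives $M\ge\ell^{3/2}\sigma_*$.

As long as $|S_i|<\sigma_*$, take $\lfloor M/\ell\rfloor$ vertices not used before and split them into $2|S_i|$ groups, each of size at least $M/(5\ell|S_i|)\ge1$. By \eqref{eq:super}, the set $S_i$ and each group satisfy \eqref{eq:janson}. Form $S_{i+1}$ by choosing in each group one vertex infected by $S_i$. This step exposes only the edges inside $S_i$ and those from $S_i$ to the groups, so it can be repeated.

After at most $\log_2n$ steps, which use $o(M)$ new vertices, we have $|S_i|\ge\sigma_*$. The edges inside $S_i$ and those from $S_i$ to the uninfected vertices are still unexposed. Now \eqref{eq:janson} holds with $T=\{u\}$ for each uninfected $u$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:four}
Let $D\ge n^{1/s}$ and $3/4\le y\le1$, and let $M\le n$ satisfy $M=\Omega(D^{4-y})$. With very high probability, $\G(M,p)$ has a $4$-contagious set of size $\lesssim D^{1/2+11y/6}$.
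\end{lemma}

\begin{proof}
Infect a fixed set $W$ of $\lceil\ell^7D^{4y/3-1}\rceil\le D$ vertices and expose the edges meeting $W$. With very high probability, each $u\in W$ has $\Omega(D^{3-y})$ neighbors outside $W$, and the union of these neighborhoods has $\Omega(\ell^7D^{2+y/3})$ vertices. Inside the neighborhood of an infected vertex, the $4$-rule includes the $3$-rule. By Lemma \ref{lem:growth} with $j=3$, each of the neighborhoods can be infected from $\lesssim D^{(3+y)/2}$ vertices. By the same lemma with $j=4$, their union infects everything outside $W$. The number of vertices infected initially is $\lesssim|W|D^{(3+y)/2}\lesssim D^{1/2+11y/6}$.
\end{proof}

The next lemma says that a set of slightly more than $D^{s-1}$ vertices absorbs all other vertices cheaply.

\begin{lemma}\label{lem:core}
Let $s\ge4$ and let $B\subseteq V$ be a prescribed set with $|B|\ge\ell^2D^{s-1}$. The following hold with very high probability.
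\begin{enumerate}
\item Every vertex has an $(s-1)$-clique among its neighbors in $B$. Every two vertices have an $(s-2)$-clique among their common neighbors in $B$.
\item Suppose that $U\supseteq B$ spans only active edges and that $v\notin U$ is joined by active edges to an $(s-2)$-clique in $U$. Then all edges from $v$ to $U$ can be activated by completing copies of $K_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
With very high probability, any $s-1$ vertices have a common neighbor in $B$. This implies (i). By Lemma \ref{lem:linear}, we may also assume for every $v\notin B$ that all $(s-2)$-cliques of $G[N(v)\cap B]$ are $(s-2)$-contagious in that graph.

Let $Q$ be the clique in (ii). If $Q\not\subseteq B$, choose a common neighbor $u\in B$ of $Q\cup\{v\}$, activate $vu$, and replace a vertex of $Q\setminus B$ by $u$. Eventually $Q\subseteq B$, and Observation \ref{obs} activates all edges from $v$ to $B$. Every other edge from $v$ to $U$ can then be activated by (i).
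\end{proof}

We now give the main construction.

\begin{theorem}\label{th:upper}
Let $s\ge6$ and write $n=D^{s-\alpha}$. If $\alpha\ge3/4$ and $np^{s-1}\ge2\ell^8$, then, with high probability,
$$\wsat(G,K_s)\lesssim n+D^{3+(s-3)\alpha}.$$
\end{theorem}

\begin{proof}
Note that $\alpha<1$ and $D\ge n^{1/s}$. Put $b=\lceil\ell^8D^\alpha\rceil$, so that $b\le D$. Split $V$ into sets $B,Z_3,\ldots,Z_{s-1}$ of almost equal sizes. By Lemma \ref{lem:core}, it suffices to activate $G[B]$, because each remaining vertex then costs $s-2$ edges.

\medskip\noindent{\sl A tree of cliques.}
Expose the edges avoiding $B$. We build a rooted tree whose nodes of {\sl level} $k$ are $(s-k)$-cliques, for $3\le k\le s$. The top node is $\varnothing$, of level $s$. A node $R$ of level $k\ge4$ has $b$ ordered children $R\cup\{z\}$, with distinct $z\in N(R)\cap Z_{k-1}$. They exist with very high probability, since $N(R)\cap Z_{k-1}$ has size $\Theta(D^{k-\alpha})\gg b$.

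Next expose the edges between $B$ and $V\setminus B$, and let $B(R)=N(R)\cap B$. By the Chernoff bound, $|B(R)|=\Theta(D^{k-\alpha})$ for every node $R$ of level $k$. For each node $R$, buy all edges inside $R$ and all edges from $R$ to $B(R)$. This takes $O(\sum_kb^{s-k}D^{k-\alpha})=O(n)$ edges.

Order $B$ by the following recursion, started at $\varnothing$. To process a node $R$, first process its children in order, and then list those vertices of $B(R)$ which are not yet listed. We say that these last vertices {\sl belong} to $R$. The order does not depend on $G[B]$.

Let $v$ belong to a node $R_k$ of level $k$, with ancestors $R_{k+1},\ldots,R_s$. For $i>k$, let $R_{i-1}$ be the $a_i$-th child of $R_i$, and define $y_i$ by
$$D^{\alpha-y_i}=\min\big\{D^\alpha,\max\{a_i,\ldots,a_s\}\big\}.$$
Thus
\begin{equation}\label{eq:y}
0\le y_{k+1}\le\cdots\le y_s\le\alpha\qquad\text{and}\qquad a_i\lesssim D^{\alpha-y_i}.
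\end{equation}
Let $t$ be the largest $i>k$ with $a_i\ge2$, and let $t=k$ if there is none. Let $U_i$ be the set of predecessors of $v$ in $B(R_i)$, and put $T_i=N(v)\cap U_i$. Then $T_k\subseteq\cdots\subseteq T_t$, and $U_t$ contains all predecessors of $v$.

Suppose that $k<i\le t$, and let $a_h\ge2$ be the largest of $a_i,\ldots,a_s$. The first $a_h-1$ children $R_h\cup\{z\}$ of $R_h$ were processed before $v$ was listed, and none of these vertices $z$ lies in $R_i$. Every vertex of $B(R_i)$ adjacent to one of them is in $U_i$. Hence $|U_i|=\Omega(a_hD^{i-1-\alpha})$ by the Chernoff bound. If $k\ge4$, then the $b$ children of $R_k$ give $|U_k|=\Omega(bD^{k-1-\alpha})$ in the same way. Therefore, with very high probability,
\begin{equation}\label{eq:T}
|T_i|=\Omega\big(D^{i-2-y_i}\big)\ \text{ for }k<i\le t,\qquad\text{and}\qquad|T_k|\ge\ell^7D^{k-2}\ \text{ if }k\ge4.
\end{equation}

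\medskip\noindent{\sl Joining a vertex.}
Assume that the predecessors of $v$ span only active edges. We activate the edges from $v$ to $T_k,\ldots,T_t$ in turn. By Observation \ref{obs} with $R=R_i$, we may use the $(i-2)$-rule in $T_i$. Given the sets $T_i$, the graph $G[T_t]$ is a binomial random graph. So the preceding lemmas apply, and a union bound covers all $v$.

If $k\ge4$, then $T_k$ is infected from $k-2$ bought edges, by Lemma \ref{lem:linear}. Let $k=3$. If $|U_3|\ge\ell^7D^{2+y_4}$, then $|T_3|\ge\ell^6D^{1+y_4}$. In this case one bought edge infects $T_3$, and if $t\ge4$, then $T_3$ infects $T_4$ by Lemma \ref{lem:growth}. Otherwise we make the following purchase.
\begin{itemize}
\item[(A)] Buy all edges from $v$ to $T_3$ and, if $t\ge4$, to a $2$-contagious set of $G[T_4]$. This costs $\lesssim D^{1+y_4}$ edges. It happens for $\lesssim D^{2+y_4}$ of the vertices belonging to $R_3$.
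\end{itemize}
Now let $\max\{4,k\}\le i<t$. By Lemma \ref{lem:growth}, $T_i$ infects $T_{i+1}$ provided that
$$|T_i|\ge\ell^6D^{(i-1)/2+y_{i+1}/(i-2)}.$$
By \eqref{eq:T}, this holds for $i=k$, since $k-2\ge(k-1)/2+1/(k-2)$. It also holds for $i\ge6$, since then $i-3>(i-1)/2+1/(i-2)$. Define $\varepsilon=o(1)$ by $D^\varepsilon=\ell^7$. In view of \eqref{eq:T}, only two cases remain.
\begin{itemize}
\item[(B)] Here $i=4$, $k=3$, and $y_4+y_5/2>1/2-\varepsilon$. Buy the edges from $v$ to a $3$-contagious set of $G[T_5]$. By Lemma \ref{lem:growth}, this costs $\lesssim D^{(3+y_5)/2}$ edges.
\item[(C)] Here $i=5$, $k\le4$, and $y_5+y_6/3>1-\varepsilon$, so that $y_6>3/4-\varepsilon$. Buy the edges from $v$ to a $4$-contagious set of $G[T_6]$. By Lemma \ref{lem:four} with $y=\max\{y_6,3/4\}$, this costs $\lesssim D^{1/2+11y_6/6}$ edges.
\end{itemize}
In this way all of $G[B]$ is activated.

\medskip\noindent{\sl The total cost.}
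Apart from (A), (B), and (C), we have bought $O(n)$ edges. Sort the nodes of each level into $\log^{O(1)}n$ classes, within each of which every $D^{y_i}$ varies by a factor of at most two. By \eqref{eq:y}, a class of level $k$ has $\lesssim\prod_{i>k}D^{\alpha-y_i}$ nodes. The vertices paying for (B) lie in $B(R_3)$, and those paying for (C) lie in $B(R_4)$. Hence the three costs of one class are $\lesssim D^{3+(s-3)\alpha+x}$, where $x$ is, respectively,
\begin{equation}\label{eq:costs}
\begin{aligned}
x_A&=2y_4-(y_4+\cdots+y_s),\\
x_B&=\tfrac32-\alpha+\tfrac12y_5-(y_4+\cdots+y_s),\\
x_C&=\tfrac32-2\alpha+\tfrac{11}6y_6-(y_5+\cdots+y_s).
\end{aligned}
\end{equation}
So far, we have needed only $s\ge4$, $\alpha>0$, and $b\le D$. We now use $s\ge6$ and $\alpha\ge3/4$.

Since $y_4\le y_5$, we have $x_A\le0$. In case (B), we have $y_6\ge\frac23(y_4+y_5/2)>\frac13-\varepsilon$, and so
$$x_B\le\tfrac32-\alpha-\big(y_4+\tfrac12y_5\big)-y_6\le\tfrac23-\alpha+2\varepsilon<0.$$
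In case (C), the inequalities $y_5>1-y_6/3-\varepsilon$ and $y_6\le\alpha$ give
$$x_C\le\tfrac12-2\alpha+\tfrac76y_6+\varepsilon\le\tfrac12-\tfrac56\alpha+\varepsilon<0.$$
Summing over the classes completes the proof.
\end{proof}

We can now deduce the result on general graphs.

\begin{proof}[Proof of Theorem \ref{th:general}]
Let $p\ge n^{-1/\theta_s}\log^Cn$. We first prescribe a set $B$ with $\ell^2D^{s-1}\le|B|=o(n)$ such that $\wsat(G[B],K_s)=o(n)$ with high probability. If $D\le n^{1/(2s)}$, take $|B|=\lceil\ell^2D^{s-1}\rceil$ and note that $|B|^2=o(n)$. Otherwise take $|B|=\lfloor D^{\theta_s}\rfloor$ and apply Theorem \ref{th:upper} to $G[B]$. Up to rounding, which only increases $\alpha$, we have $\alpha=(s-3)/(s-2)\ge3/4$ and $3+(s-3)\alpha=\theta_s$. Thus $\wsat(G[B],K_s)\lesssim D^{\theta_s}$, which is $o(n)$ if $C$ is large.

An edge that completes a copy of $K_s$ also completes a copy of $F$. So $G[B]$ can be activated in the $F$-process from $o(n)$ edges. Also, by Lemma \ref{lem:core}(i), every nonedge of $G$ completes a copy of $K_s$. This gives $\wsat(n,F)\le\wsat(G,F)$.

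For (i), join the vertices $v\notin B$ one at a time. Take an $(s-1)$-clique $K\subseteq N(v)\cap B$ and buy $\delta(F)-1$ edges from $v$ to $K$. Any other edge from $v$ to $K$ completes a copy of $F$ in which $v$ has minimum degree. After these are added, Lemma \ref{lem:core}(ii) applies.

For (ii), if $\delta(F)=1$, then even exact equality holds, by \cite[Theorem 1.4]{KMMT}. Let $\delta(F)\ge2$, so that $c_F\ge1/2$. By \cite[Lemma 2.2]{KMMT}, when $p=n^{-o(1)}$, with high probability $V\setminus B$ can be partitioned into cliques $V_1,\ldots,V_h$ whose minimum size tends to infinity. Activate each $V_i$ from $\wsat(|V_i|,F)$ edges. Join $s-2$ of its vertices at a cost of $s-2$ edges each. By Lemma \ref{lem:core}(ii), its other vertices are then joined at no cost. The total is $\sum_i\wsat(|V_i|,F)+O(h)+o(n)=(c_F+o(1))n$.
\end{proof}

\section{Asymptotic instability}\label{S.3}

In this section, we prove the lower bounds. We assume that $s\ge4$ and $n^{-1/2}\le p\le n^{-1/\theta_s}$, and we put $\alpha=\min\{1,s-\log n/\log D\}$. Then
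$$\tfrac12\le\alpha\le1\qquad\text{and}\qquad D^2\le n\le D^{s-\alpha}.$$
Let $L=\ell^{s+3}$. The initial graph may depend on $G$ in an arbitrary way, so all four lemmas below are uniform over the objects that they concern.

\begin{lemma}\label{lem:basic}
With high probability, $G$ has minimum degree at least $D/2$, every $(s-2)$-set $Q$ has $|N(Q)|\le2D^{3/2}$, and every set $S$ with $|S|\le D$ contains at most $L|S|$ cliques of size $s-2$.
\end{lemma}

\begin{proof}
The first two assertions follow from the Chernoff bound. The same bound shows that a given set of $k\le D$ vertices spans more than $\ell k$ edges with probability at most $2^{-\ell k}$. So, with high probability, every $S$ with $|S|\le D$ induces a $2\ell$-degenerate graph. Such a graph has at most $(2\ell)^{s-3}|S|$ cliques of size $s-2$.
\end{proof}

Suppose that, for each $v\in V$, a random variable $\zeta_v\ge0$ depends only on $N(v)$. Finner's inequality \cite{Fin} states that $\mathbb E\prod_v\zeta_v\le\prod_v(\mathbb E\zeta_v^2)^{1/2}$. Apply it to $\zeta_v=e^{\xi_v/2}$, where $\xi_v$ is the indicator of an event of probability at most $q$ determined by $N(v)$. Markov's inequality then gives
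\begin{equation}\label{eq:finner}
\mathbb P\Big[\sum_v\xi_v\ge2nq+2t\Big]\le e^{-t}.
\end{equation}

\begin{lemma}\label{lem:union}
With high probability, any two families $\cQ$ and $\cR$ of sets of at most $s-2$ vertices satisfy
$$\Big|\bigcup N(Q\cup R)\Big|\le2n\sum p^{|Q\cup R|}+\ell\big(|\cQ|+|\cR|\big),$$
where the union and the sum are over all $Q\in\cQ$ and $R\in\cR$ with $R\not\subseteq Q$.
\end{lemma}

\begin{proof}
There are at most $n^{sh}$ pairs of families with $|\cQ|+|\cR|=h$. Apply \eqref{eq:finner} with $t=(s+1)h\log n$ and sum over $h\ge1$.
\end{proof}

For a nonnegative function $w$ on the $(s-2)$-subsets of $V$, let
$$\|w\|_1=\sum_Qw(Q)\qquad\text{and}\qquad\|w\|_*=\max_{|P|\le s-2}\ p^{s-2-|P|}\sum_{Q\supseteq P}w(Q).$$
The second quantity is familiar from the inequality of Kim and Vu \cite{KV}. The use of sunflowers in the next proof follows Erd\H os and Tetali \cite{ET}.

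\begin{lemma}\label{lem:incidence}
With high probability, every such $w$ and every $Y\subseteq V$ satisfy
$$\sum_Qw(Q)\,|N(Q)\cap Y|\le L\big(\|w\|_*|Y|+\|w\|_1\big).$$
\end{lemma}

\begin{proof}
Call a family $\cF$ of $(s-2)$-sets thin if every $P$ lies in at most $\ell D^{s-2-|P|}$ of its members. Put $K=s!(10\ell)^s$, and call a vertex $v$ crowded for $\cF$ if $N(v)$ contains more than $K$ members of $\cF$. In that case, by the Erd\H os--Rado theorem \cite{ER}, $N(v)$ contains $10\ell$ members whose pairwise intersections all equal one set $P$. For a fixed thin $\cF$, this has probability at most $n^s\ell^{10\ell}/(10\ell)!\le1/n$. By \eqref{eq:finner} and the union bound of Lemma \ref{lem:union}, with high probability every thin $\cF$ has at most $\ell|\cF|$ crowded vertices. Fix a graph $G$ with this property.

Let $w\ne0$ and put $f(v)=\sum_{Q\subseteq N(v)}w(Q)$. For $\lambda\ge4K\|w\|_*$, let $Y_\lambda=\{v:f(v)\ge\lambda\}$. Form $\cF$ by taking each $Q$ independently with probability $4Kw(Q)/\lambda\le1$. The expected number of members containing $P$ is at most $D^{s-2-|P|}$. By the Chernoff bound, $\cF$ is thin with probability at least $3/4$, and each $v\in Y_\lambda$ is crowded with probability at least $3/4$. Hence
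$$\tfrac12|Y_\lambda|\le\ell\,\mathbb E|\cF|=4K\ell\|w\|_1/\lambda.$$
Since $f(v)\le\|w\|_1\le D^{s-2}\|w\|_*$, we obtain
$$\sum_{v\in Y}f(v)\le4K\|w\|_*|Y|+\int_{4K\|w\|_*}^{D^{s-2}\|w\|_*}|Y_\lambda|\,d\lambda\le4K\|w\|_*|Y|+8K\ell s\|w\|_1\log n.$$
This proves the lemma.
\end{proof}

For any graph $H$ on $V$, define the {\sl exploration} from $H$ as follows. At first the active edges are those of $H$. A {\sl query} takes the lexicographically first pair of vertices which is not in $H$, has not been queried before, and forms a copy of $K_s$ together with active edges. The other $s-2$ vertices of this copy are a {\sl witness} of the query. The query {\sl succeeds} if the pair is an edge of $G$, and then the pair becomes active. The exploration stops when no query is possible. If $H$ is weakly $(G,K_s)$-saturated, then it ends with all of $G$ active.

A {\sl schedule} consists of a set $X\subseteq V$ and two functions $\kappa,\tau:V\to\{0,\ldots,n^s\}$. The $t$-th query has {\sl type 1} if its vertices can be named $v,u$ so that $t\le\kappa(v)$ and $\tau(u)<\tau(v)$. It has {\sl type 2} if it contains a vertex $v\in X$ with $t\le\kappa(v)$.

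\begin{lemma}\label{lem:query}
With high probability, the following holds for every $H$, every schedule, and each of the two types. If there are $q$ queries of this type, then at most $2pq+\ell(e(H)+n)$ of them succeed.
\end{lemma}

\begin{proof}
Fix $H$, the schedule, and the type, and put $m=e(H)+n$. Given the past, the next query and its types are determined, and the query succeeds with probability $p$. Let $q_t$ count the queries of the given type among the first $t$, and let $a_t$ count the successful ones among them. Then $2^{a_t}e^{-pq_t}$ is a supermartingale. Its final value exceeds $e^{\ell m/2}$ with probability at most $e^{-\ell m/2}$, and otherwise the stated bound holds. For each $m$, there are only $n^{O(m)}$ choices of $H$ and the schedule.
\end{proof}

We are ready for the main result of this section. Its proof follows the exploration and covers the vertices of large active degree by single vertices and by common neighborhoods. The way in which these neighborhoods merge is in the spirit of Aizenman and Lebowitz \cite{AL}. The device of setting a set aside as soon as its degree becomes large is borrowed from the container algorithms \cite{BMS,ST}.

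\begin{theorem}\label{th:lower}
Let $s\ge4$ and $n^{-1/2}\le p\le n^{-1/\theta_s}$. Then, with high probability,
$$\wsat(G,K_s)\gtrsim\min\Big\{\frac np,\ \frac1{n^{s-3}p^{s^2-3s+3}}\Big\}.$$
\end{theorem}

\begin{proof}
Assume the conclusions of Lemmas \ref{lem:basic}--\ref{lem:query}. Let $H$ be weakly $(G,K_s)$-saturated and put $m=e(H)+n$. Since $H$ has no isolated vertex, $m\le3e(H)$. It suffices to show that $m\gtrsim\min\{nD,D^{3+(s-3)\alpha}\}$. Indeed, if $n\ge D^{s-1}$, then the second term equals $n^{3-s}D^{s^2-3s+3}$, and otherwise it equals $D^s\ge nD$. Put
$$d=\lfloor D/100\rfloor,\qquad r=D/(100L),\qquad\eta=L^{-3},\qquad b=\eta D^\alpha.$$

\medskip\noindent{\sl The covering procedure.}
Alongside the exploration from $H$, we grow four objects, all initially empty. They are a set $X\subseteq V$, a family $\cR$ of sets of size at most $s-3$, called {\sl roots}, a family $\cQ$ of $(s-2)$-sets, and a set $\cI$ of pairs $(v,Q)$ with $v\in V$ and $|Q|=s-2$. At all times, let
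$$U=X\cup\bigcup_{R\in\cR}N(R).$$
A set is {\sl free} if it contains no root. Note that every subset of $N(v)$ is free as long as $v\notin U$. A set $P$ with $|P|\le s-3$ is {\sl overloaded} if one of the following holds.
\begin{itemize}
\item[(a)] For some $i\ge1$, at least $b^i$ roots of size $|P|+i$ contain $P$.
\item[(b)] At least $D^{s-2-|P|}$ members of $\cQ$ contain $P$.
\item[(c)] At least $\eta D^{s-|P|}$ pairs $(v,Q)\in\cI$ have $Q\supseteq P$.
\end{itemize}
To {\sl update} means to apply the first available rule in the following list, repeatedly, until none is available.
\begin{itemize}
\item[(R1)] Make a smallest free overloaded set a root.
\item[(R2)] Add to $X$ a vertex outside $U$ which meets at least $d$ active edges.
\item[(R3)] Add to $\cQ$ a new free $(s-2)$-set $Q$ with $|N(Q)\cap U|\ge r$.
\end{itemize}
Round $0$ consists of an update. In each later round, we look for a pair $(v,Q)\notin\cI$ such that $v\notin U$ and $Q\subseteq U$ is an $(s-2)$-clique of $G$ joined to $v$ by active edges. If there is one, we add one such pair to $\cI$. If not, we make the next query. In either case, we then update. The procedure stops when neither action is possible, after at most $n^s$ rounds. All of $G$ is then active, so $U=V$ by (R2) and Lemma \ref{lem:basic}.

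From now on, $X,\cR,\cQ,\cI$ denote the final objects. Put $z=|X|+|\cR|$. Our aim is to show that $z\lesssim m/D$.

The quantities in (a), (b), and (c) increase in steps of one, and only while $P$ is free and not overloaded. So each of them ends at no more than twice its threshold. Let $w(Q)$ be the number of $v$ with $(v,Q)\in\cI$. Since $w(Q)\le|N(Q)|\le2D^{3/2}$, we get
\begin{equation}\label{eq:norms}
\|\mathbf 1_\cQ\|_*\le2\qquad\text{and}\qquad\|w\|_*\le2\eta D^2.
\end{equation}
Since $bp\le\eta$, we also get, for every set $P$,
\begin{equation}\label{eq:roots}
\sum_{R\in\cR,\ R\supsetneq P}p^{|R\setminus P|}\le\sum_{i\ge1}2(bp)^i\le4bp.
\end{equation}

Let $\tau(v)$ be the round in which $v$ enters $U$, and let $\kappa(v)$ be the number of queries made while $v\notin U$. We use Lemma \ref{lem:query} with the schedule $(X,\kappa,\tau)$. If $\tau(v)\ge1$, let $N^*(v)$ be the active neighborhood of $v$ at the end of round $\tau(v)$. If $\tau(v)=0$, let $N^*(v)=\varnothing$. A round activates at most one edge, so $|N^*(v)|\le d$. Put
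$$N^-(v)=\{u\in N^*(v):\tau(u)<\tau(v)\}\qquad\text{and}\qquad E=\sum_v|N^-(v)|.$$
If $(v,Q)\in\cI$, then $Q$ is a clique in $N^-(v)$. Hence $|\cI|\le LE$ by Lemma \ref{lem:basic}.

\medskip\noindent{\sl Step 1. The family $\cQ$.}
Let $Y$ be the union of $X$ and all sets $N(Q\cup R)$ with $Q\in\cQ$, $R\in\cR$, and $R\not\subseteq Q$. Put $J=\sum_{Q\in\cQ}|N(Q)\cap Y|$. For $Q\in\cQ$, we have $N(Q)\cap U\subseteq Y$ at every moment when $Q$ is free. In particular, $J\ge r|\cQ|$.

Fix $Q\in\cQ$ and group the roots $R\not\subseteq Q$ according to $P=R\cap Q$. By \eqref{eq:roots},
$$n\sum_{R\not\subseteq Q}p^{|Q\cup R|}\le np^{s-2}\cdot2^{s-2}\cdot4bp\le2^s\eta D.$$
So Lemma \ref{lem:union} gives $|Y|\le\ell z+(2^{s+1}\eta D+\ell)|\cQ|$. By Lemma \ref{lem:incidence} and \eqref{eq:norms},
$$J\le L\big(2|Y|+|\cQ|\big)\le2L^2z+\tfrac r2|\cQ|\le2L^2z+\tfrac12J.$$
Therefore,
\begin{equation}\label{eq:Q}
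J\lesssim z\qquad\text{and}\qquad|\cQ|\lesssim z/D.
\end{equation}

Call an ordered pair $(v,u)$ {\sl close} if $\tau(u)<\tau(v)$ and $u\in N(Q)$ for some $(s-2)$-clique $Q\subseteq N^-(v)$. At the end of round $\tau(v)-1$, such a $Q$ is free and $u\in U$. If $Q\notin\cQ$, then (R3) leaves fewer than $r$ choices of $u$ for given $v$ and $Q$. If $Q\in\cQ$, then $u\in N(Q)\cap Y$ and $v\in N(Q)$. By Lemma \ref{lem:basic}, for any $S\subseteq V$, the number of close pairs with $v\in S$ is therefore at most
\begin{equation}\label{eq:close}
rL\sum_{v\in S}|N^-(v)|+2D^{3/2}J.
\end{equation}

\medskip\noindent{\sl Step 2. The set $\cI$.}
Every edge counted by $E$ lies in $H$ or comes from a successful query of type 1. Consider any query $vu$ of type 1, made while $v\notin U$ and with $\tau(u)<\tau(v)$. Let $Q$ be a witness. If some $y\in Q$ has $\tau(y)\ge\tau(v)$, then $u\in N^-(y)$ and $v\in N^*(y)$. There are at most $dE$ such pairs. Otherwise $Q\subseteq N^-(v)$, and $(v,u)$ is close. By Lemma \ref{lem:query} and \eqref{eq:close},
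$$E\le2\ell m+2p\big(dE+rLE+2D^{3/2}J\big).$$
As $2p(d+rL)\le1/25$, this and \eqref{eq:Q} give
\begin{equation}\label{eq:I}
|\cI|\le LE\lesssim m+D^{1/2}z.
\end{equation}

\medskip\noindent{\sl Step 3. The set $X$.}
When a vertex enters $X$, it meets at least $d$ active edges. Each of them lies in $H$ or comes from a successful query of type 2. Consider any query $vu$ made while $v\notin U$, where $v\in X$. Let $Q$ be a witness. At the time of the query, one of the following holds.
\begin{itemize}
\item Some $y\in Q$ is outside $U$. Then $y\in N^*(v)$ and $u\in N^*(y)$. There are at most $d^2|X|$ such pairs.
\item We have $Q\subseteq U$ and $u\in U$. Then $(v,u)$ is close. By \eqref{eq:close}, there are at most $rLd|X|+2D^{3/2}J$ such pairs.
\item We have $Q\subseteq U$ and $u\notin U$. Then $(u,Q)\in\cI$, because a query is made only when no pair can be added to $\cI$. By Lemma \ref{lem:incidence} and \eqref{eq:norms}, the number of such pairs is at most
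$$\sum_Qw(Q)\,|N(Q)\cap X|\le2L\eta D^2|X|+L|\cI|.$$
\end{itemize}
An edge is counted for at most two vertices of $X$, so Lemma \ref{lem:query} yields
$$d|X|\le4\ell m+4p\big(d^2+rLd+2L\eta D^2\big)|X|+8D^{1/2}J+4pL|\cI|.$$
The coefficient of $|X|$ on the right is less than $d/2$. By \eqref{eq:Q} and \eqref{eq:I},
\begin{equation}\label{eq:X}
|X|\lesssim m/D+D^{-1/2}z.
\end{equation}

\medskip\noindent{\sl Step 4. The roots.}
For $3\le k\le s$, let $h_k$ be the number of roots of size $s-k$. Every root is overloaded, and each set counted in (a), (b), or (c) has at most $2^s$ subsets. Hence
$$h_k\le2^s\bigg(\sum_{j=3}^{k-1}\frac{h_j}{b^{k-j}}+\frac{|\cQ|}{D^{k-2}}+\frac{|\cI|}{\eta D^k}\bigg).$$
By \eqref{eq:Q} and \eqref{eq:I}, the last two terms are $\lesssim(m+Dz)/D^k$. Since $\alpha\le1$, induction on $k$ gives
\begin{equation}\label{eq:h}
h_k\lesssim\frac{m+Dz}{D^{3+(k-3)\alpha}}.
\end{equation}
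Adding \eqref{eq:X} and all the bounds \eqref{eq:h}, we find that $z\lesssim m/D+D^{-1/2}z$. As $D\ge n^{1/s}$, it follows that $z\lesssim m/D$.

If $\varnothing$ is a root, then $h_s=1$, and \eqref{eq:h} gives $m\gtrsim D^{3+(s-3)\alpha}$. Otherwise, apply Lemma \ref{lem:union} to the families $\{\varnothing\}$ and $\cR$, and use \eqref{eq:roots} with $P=\varnothing$. This gives
$$n=|U|\le|X|+8\eta n+\ell(1+|\cR|).$$
So $n\lesssim z\lesssim m/D$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:threshold} and \ref{th:order}]
Note that
\begin{equation}\label{eq:identity}
n^{3-s}p^{-(s^2-3s+3)}=n\big(np^{\theta_s}\big)^{-(s-2)}.
\end{equation}
In the range of Theorem \ref{th:order}, we have $n=D^{s-\alpha}$ with $3/4\le(s-3)/(s-2)\le\alpha<1$. The quantity \eqref{eq:identity} then equals $D^{3+(s-3)\alpha}$ and lies between $n$ and $n/p$. So Theorem \ref{th:order} follows from Theorems \ref{th:upper} and \ref{th:lower}.

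Theorem \ref{th:threshold}(i) is the case $F=K_s$ of Theorem \ref{th:general}(i). For $p\ge n^{-1/2}$, part (ii) follows from Theorem \ref{th:lower} and \eqref{eq:identity}. For $n^{-1}\ll p\le n^{-1/2}$, we have $p\ll n^{-2/(s+1)}$, so $\wsat(G,K_s)=e(G)(1+o(1))\gg n$ by the result of \cite{KMMT} quoted in the introduction.
\end{proof}

\section{Small $\boldsymbol{s}$}\label{S.4}

The proof of Theorem \ref{th:threshold}(ii) works for every $s\ge4$. In particular, asymptotic stability fails for $K_4$ when $n^{-1}\ll p\le n^{-2/7}\log^{-C}n$, and for $K_5$ when $n^{-1}\ll p\le n^{-3/13}\log^{-C}n$. For these two graphs, the tree of Section \ref{S.2} has too few levels to pay for the gluing, and the construction gives weaker bounds.

\begin{theorem}
There is a constant $C$ such that asymptotic stability holds for $K_4$ when $p\ge n^{-3/11}\log^Cn$, and for $K_5$ when $p\ge n^{-2/9}\log^Cn$.
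\end{theorem}

\begin{proof}
Run the construction of Theorem \ref{th:upper} on $\lfloor D^{s-\alpha}\rfloor$ vertices and use \eqref{eq:costs}. For $s=4$, take $\alpha=1/3$. Only purchase (A) occurs, and $x_A=y_4\le1/3$. The cost is thus $\lesssim D^{11/3}$. For $s=5$, take $\alpha=1/2$. Only (A) and (B) occur, with $x_A\le0$ and $x_B=1-y_4-y_5/2\le1/2+\varepsilon$. The cost is thus $\lesssim D^{9/2}$. In both cases the cost is $o(n)$, and we conclude as in the proof of Theorem \ref{th:general}(i).
\end{proof}

We do not know the threshold exponents for $K_4$ and $K_5$.

\begin{remark}
For $s\ge6$, the results above and \cite[Theorem 4.2]{KMMT} give the following picture with high probability. Logarithmic factors are suppressed in the endpoints of the last three ranges and in the two middle estimates.
\begin{itemize}
\item If $p\ll n^{-2/(s+1)}$, then $\wsat(\G(n,p),K_s)=e(\G(n,p))(1+o(1))$.
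\item If $n^{-2/(s+1)}\le p\le n^{-1/(s-1)}$, then $\wsat(\G(n,p),K_s)$ is at least $n/p$. Its order in this range is not determined here.
\item If $n^{-1/(s-1)}\le p\le n^{-1/\theta_s}$, then $\wsat(\G(n,p),K_s)$ has order $n^{3-s}p^{-(s^2-3s+3)}$.
\item If $p\ge n^{-1/\theta_s}$, then $\wsat(\G(n,p),K_s)=(s-2)n(1+o(1))$.
\end{itemize}
\end{remark}

\end{document}
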